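\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{A Short Proof of Existence and Concentration for Mass Critical Hartree Minimizers in Steep Potential Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Luo and Wang studied the minimization, at fixed mass $N$, of the mass critical Hartree energy in $\R^d$, $d\ge3$, with a steep potential well $\lam g(x)$. They found a threshold $\lam^*(N)$ for the existence of minimizers and described the minimizers as $\lam\to\infty$. We derive both results from one elementary compactness lemma, and we locate the maximal points by one heat kernel inequality. We also show that the limit theorem needs a condition which the original proof uses tacitly, and which holds whenever $\liminf_{|x|\to\infty}g(x)>0$. With that condition in its necessary and sufficient form, our proof covers every case in which the original statement is true.
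\end{abstract}

\section{Introduction}

The variational theory of Hartree energies with prescribed mass goes back to Lieb \cite{Lieb} and Lions \cite{Lions}. For the kernel $|x-y|^{-2}$ the interaction scales like the kinetic energy, and the problem is mass critical. In a trapping potential, minimizers then exist only below a critical mass, and they concentrate as this mass is approached. This was shown in \cite{GS} for the planar Gross--Pitaevskii energy and in \cite{DLS} for the Hartree energy. Guo, Luo and Wang \cite{GLW} replaced the trap by a bounded steep well, of the kind introduced in \cite{BW}, and let its depth grow at fixed mass. The purpose of this paper is to give a short proof of their two theorems.

Throughout, $d\ge3$, functions are real valued, and integrals are over $\R^d$ unless a domain is shown. For $u\in H^1(\R^d)$ put
\[
T(u)=\int|\nabla u|^2,\qquad \Phi_u=|x|^{-2}*u^2,\qquad D(u)=\int\Phi_uu^2,\qquad H(u)=T(u)-\tfrac12D(u).
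\]
With $\Sigma_N=\{u\in H^1(\R^d):\|u\|_2^2=N\}$, the problem of \cite{GLW} is
\begin{equation}\label{problem}
e_\lam(N)=\inf_{u\in\Sigma_N}E_\lam(u),\qquad E_\lam(u)=H(u)+\lam\int gu^2,\qquad \lam>0,
\end{equation}
where the well $g$ satisfies
\begin{itemize}
\item[$\rm(M_1)$] $g\in C^\alpha_{loc}(\R^d)$ for some $\alpha\in(0,1)$, $g(0)=0$, $0<g(x)\le1$ for $x\ne0$, and $1-g\in L^{d/2}(\R^d)$.
\end{itemize}

Let $Q>0$ be a ground state of $-\Delta Q+Q=\Phi_QQ$, and set $N^*=\|Q\|_2^2$. As in \cite{GLW}, we start from the Pohozaev identities and the sharp Gagliardo--Nirenberg inequality (see \cite[Sections 2 and 3]{MV}):
\begin{equation}\label{GN}
T(Q)=\tfrac12D(Q)=N^*,\qquad H(u)\ge\Big(1-\frac{\|u\|_2^2}{N^*}\Big)T(u)\quad\text{for all }u\in H^1(\R^d).
\end{equation}
The uniqueness of $Q$, recently obtained in \cite{GY}, is not needed. We write $S_d$ for the best constant in the Sobolev inequality $S_d\|u\|_{2^*}^2\le T(u)$, where $2^*=2d/(d-2)$. The first result is \cite[Theorem 1.1]{GLW}.

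\begin{thm}\label{thm1}
Assume $\rm(M_1)$.
\begin{enumerate}
\item[\rm(i)] For $N\ge N^*$ and $\lam>0$, the infimum $e_\lam(N)$ is not attained.
\item[\rm(ii)] For $0<N<N^*$ there is a number $\lam^*(N)$ with
\begin{equation}\label{bounds}
\frac{S_d(N^*-N)}{N^*\|1-g\|_{d/2}}\le\lam^*(N)\le\frac{N^*-N}{\int(1-g)Q^2},
\end{equation}
such that $e_\lam(N)$ is attained if $\lam>\lam^*(N)$ and is not attained if $0<\lam<\lam^*(N)$.
\end{enumerate}
\end{thm}

For the limit $\lam\to\infty$ one prescribes the shape of the bottom of the well:
\begin{itemize}
\item[$\rm(M_2)$] $g(x)=|x|^p(1+o(1))$ as $x\to0$, for some $p>0$.
\end{itemize}
The limit problem and its Euler--Lagrange equation are
\begin{gather}
e_\infty(N)=\inf_{u\in\Sigma_N}E_\infty(u),\qquad E_\infty(u)=H(u)+\int|x|^pu^2\in(-\infty,\infty],\label{limit}\\
-\Delta w+|x|^pw=\mu w+\Phi_ww\quad\text{in }\R^d.\label{limeq}
\end{gather}
A \emph{ground state} of \eqref{limeq} is a nontrivial solution in $H^1(\R^d)$ which minimizes the action $J_\mu(u)=\frac12\big(E_\infty(u)-\mu\|u\|_2^2\big)$ among all such solutions with the same $\mu$. The second and main result is \cite[Theorem 1.2]{GLW}, with a correction explained below.

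\begin{thm}\label{thm2}
Assume $\rm(M_1)$ and $\rm(M_2)$, and let $0<N<N^*$. Let $u_k$ be a positive minimizer of $e_{\lam_k}(N)$, where $\lam_k\to\infty$, and set $\eps_k=\lam_k^{-1/(2+p)}$. Suppose that
\begin{equation}\label{tight}
\liminf_{k\to\infty}\int_{|x|>1}u_k^2=0;
\end{equation}
this is automatically true if $\liminf_{|x|\to\infty}g(x)>0$. Then each $u_k$ has a maximal point. Along a subsequence, and for any choice of maximal points $x_k$,
\begin{equation}\label{concl}
\frac{x_k}{\eps_k}\to0\qquad\text{and}\qquad \eps_k^{d/2}u_k(\eps_kx+x_k)\to w_0(x)\quad\text{in }H^1(\R^d).
\end{equation}
Here $w_0>0$ is a minimizer of $e_\infty(N)$ and a ground state of \eqref{limeq}, and $\mu$ is its Lagrange multiplier for the constraint $\|w_0\|_2^2=N$.
\end{thm}

Condition \eqref{tight} is absent from the statement in \cite{GLW}. In the proof of Lemma 3.2 there, it is inferred from $\int gu_k^2\to0$ and the uniqueness of the zero of $g$. That inference is valid when $g$ stays away from zero at infinity, for instance when $g$ satisfies $\rm(M_1)$ and is uniformly continuous. However, $\rm(M_1)$ alone allows thin deep wells far from the origin, and Example \ref{example} shows that \eqref{concl} can then fail. Conversely, \eqref{concl} implies \eqref{tight}, because $\eps_k\to0$. Thus no case in which the statement of \cite{GLW} holds is lost.

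The only earlier proof that we know is that of \cite{GLW}. It obtains existence from the concentration-compactness alternative. For the limit it rescales about a maximal point, which must first be controlled by means of a Caffarelli--Kohn--Nirenberg lower bound, De Giorgi--Nash--Moser estimates and uniform exponential decay. None of these tools is used here. We rescale about the origin, so that the limit becomes a minimization problem with varying potentials. Lemma \ref{compact} then gives at once the existence of minimizers for $e_\lam(N)$, their existence for $e_\infty(N)$, and the convergence in $H^1$. The maximal points are treated last, when the convergence is already known, and a single inequality locates them.

The ingredients have known origins. Lemma \ref{compact} combines the splitting of Brezis and Lieb \cite{BL}, whose nonlocal form is in \cite[Section 2]{MV}, with the scaling $u\mapsto tu$ used for strict subadditivity in \cite{Lions,GLW}. Phan \cite{Phan} also obtains limit profiles by compactness instead of from the equation, for bounded potentials near the critical mass. The heat kernel bound is an elementary case of the estimates in \cite{Simon}. The formula for $\lam^*(N)$, the proof of \eqref{bounds}, and the idea of excluding flat parts of $w_0$ by the equation come from \cite{GLW}. The ground state property is proved as in \cite[Theorem 1.1]{GWZZ}.

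Section 2 contains the compactness lemma and the proof of Theorem \ref{thm1}. Section 3 contains the proof of Theorem \ref{thm2}, followed by the example.

\section{Existence of Minimizers}

Fix $N>0$ and write $\kappa=1-N/N^*$. For a locally bounded potential $V\ge0$ put
\[
\E_V(u)=H(u)+\int Vu^2,\qquad e(V)=\inf_{u\in\Sigma_N}\E_V(u)<\infty .
\]
Thus $e_\lam(N)=e(\lam g)$ and $e_\infty(N)=e(|x|^p)$. By \eqref{GN},
\begin{equation}\label{coercive}
\E_V(u)\ge\kappa T(u)+\int Vu^2\qquad\text{for }u\in\Sigma_N .
\end{equation}

\begin{lem}\label{compact}
Let $0<N<N^*$, and let $V_n,V\ge0$ be locally bounded with $V_n\to V$ pointwise. Suppose that there are a constant $L>e(V)/N$ and a function $h\in L^{d/2}(\R^d)$ such that $V_n\ge L-h$ for all $n$. If $u_n\in\Sigma_N$ and $\limsup_n\E_{V_n}(u_n)\le e(V)$, then a subsequence of $\{u_n\}$ converges in $H^1(\R^d)$ to a minimizer of $e(V)$.
\end{lem}

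\begin{proof}
By \eqref{coercive}, $\{u_n\}$ is bounded in $H^1$. Pass to a subsequence such that $u_n=u+r_n$, where $r_n\to0$ weakly in $H^1$ and almost everywhere. We shall use repeatedly that a bounded sequence in $L^s$, $1<s<\infty$, which converges almost everywhere also converges weakly.

First, $u_n^2\rightharpoonup u^2$ in $L^{d/(d-2)}$, so $\int hu_n^2\to\int hu^2$. Fatou's lemma for $(V_n-L+h)u_n^2\ge0$ therefore gives
\begin{equation}\label{fatou}
\liminf_{n\to\infty}\int(V_n-L)u_n^2\ge\int(V-L)u^2 .
\end{equation}

Next let $q=d/(d-1)$, so that $2<2q<2^*$. By the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, the form $B(f_1,f_2)=\int(|x|^{-2}*f_1)f_2$ is bounded on $L^q\times L^q$. Since $|r_n|^q\rightharpoonup0$ in $L^2$ and $|u|^q\in L^2$, we have $ur_n\to0$ in $L^q$. Hence
\[
D(u_n)=B(u^2+r_n^2,\,u^2+r_n^2)+o(1)=D(u)+D(r_n)+o(1),
\]
where the last step uses $r_n^2\rightharpoonup0$ in $L^q$. Also $T(u_n)=T(u)+T(r_n)+o(1)$ and $\|r_n\|_2^2=N-\|u\|_2^2+o(1)$. Applying \eqref{GN} to $r_n$, we get
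\begin{equation}\label{split}
H(u_n)=H(u)+H(r_n)+o(1)\ge H(u)+\kappa T(r_n)+o(1).
\end{equation}

Set $F(v)=\E_V(v)-L\|v\|_2^2$ and $m=\inf_{\Sigma_N}F=e(V)-LN<0$. Adding \eqref{fatou} and \eqref{split} yields
\begin{equation}\label{key}
F(u)+\kappa\limsup_{n\to\infty}T(r_n)\le m<0 .
\end{equation}
In particular $u\ne0$. Let $t=\sqrt N/\|u\|_2\ge1$. The quartic term of $F$ is nonpositive, so
\[
m\le F(tu)\le t^2F(u)\le t^2m .
\]
As $m<0$, this forces $t=1$ and $F(u)=m$. Thus $u$ is a minimizer and $\|r_n\|_2\to0$. Finally, \eqref{key} gives $T(r_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\theta>0$ let $Q_\theta(x)=(N/N^*)^{1/2}\theta^{d/2}Q(\theta x)\in\Sigma_N$. By \eqref{GN},
\begin{equation}\label{trial}
H(Q_\theta)=\kappa N\theta^2,\qquad E_\lam(Q_\theta)=\kappa N\theta^2+\frac{\lam N}{N^*}\int g(x/\theta)Q^2(x)\,dx .
\end{equation}

(i) As $\theta\to\infty$, the last integral tends to zero by dominated convergence. So $e_\lam(N)=-\infty$ for $N>N^*$, and $e_\lam(N^*)\le0$. On the other hand, \eqref{coercive} gives $E_\lam(u)\ge\lam\int gu^2>0$ for every $u\in\Sigma_{N^*}$. In neither case is there a minimizer.

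(ii) Now $H\ge\kappa T>0$ on $\Sigma_N$. Define $\lam^*=\lam^*(N)$ by
\[
\frac1{\lam^*}=\sup_{u\in\Sigma_N}\frac{\int(1-g)u^2}{H(u)} .
\]
The H\"older and Sobolev inequalities give $\int(1-g)u^2\le\|1-g\|_{d/2}H(u)/(\kappa S_d)$, which is the lower bound in \eqref{bounds}. The choice $u=Q_1$ gives the upper bound. On $\Sigma_N$ we have
\[
E_\lam(u)-\lam N=H(u)-\lam\int(1-g)u^2 .
\]
If $\lam<\lam^*$, this is positive for every $u$, whereas $e_\lam(N)\le\lam N$ on letting $\theta\to0$ in \eqref{trial}. So there is no minimizer. If $\lam>\lam^*$, it is negative for some $u$, that is, $\lam>e_\lam(N)/N$. Lemma \ref{compact} then applies to any minimizing sequence, with $V_n=V=\lam g$, $L=\lam$ and $h=\lam(1-g)$.
\end{proof}

\section{Limit Behavior of Minimizers as $\lam\to\infty$}

In this section $0<N<N^*$. We first record two facts about individual minimizers. Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ be the heat kernel.

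\begin{lem}\label{heat}
Let $V\ge0$ be locally bounded, and let $v\ge0$ be a minimizer of $e(V)$. Then $v$ is continuous and positive, and $v(x)\to0$ as $|x|\to\infty$. Moreover, for every $K\ge(1/N+4/\kappa)\,e(V)$,
\begin{equation}\label{mean}
v\le e^{Kt}\,G_t*v\quad\text{in }\R^d,\qquad\text{for all }t>0 .
\end{equation}
\end{lem}

\begin{proof}
The Euler--Lagrange equation is
\begin{equation}\label{EL}
-\Delta v+Vv=(\mu+\Phi_v)v,\qquad \mu N=e(V)-\tfrac12D(v)\le e(V).
\end{equation}
Hardy's inequality, $\Phi_v(x)\le4(d-2)^{-2}T(v)$, and \eqref{coercive} give $\Phi_v\le4e(V)/\kappa$. Hence $-\Delta v\le Kv$ weakly, and by density this can be tested with any nonnegative function in $H^1$. Testing with $G_t(x-\cdot)$, we find
\[
\partial_t\big(e^{Kt}G_t*v\big)=e^{Kt}\,G_t*(\Delta v+Kv)\ge0 .
\]
Since $G_t*v\to v$ in $L^2$ as $t\to0$, \eqref{mean} holds almost everywhere.

The function $G_1*v$ is a convolution of two $L^2$ functions, so it is bounded and tends to zero at infinity. The same is therefore true of $v$. By \eqref{EL}, $\Delta v$ is locally bounded, which implies $v\in C^1$ \cite[Theorem 10.2]{LL}. Thus \eqref{mean} holds everywhere. Finally, $-\Delta v+(V+|\mu|)v\ge0$ and $v\not\equiv0$, so $v>0$ by the strong maximum principle \cite[Theorem 8.19]{GT}.
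\end{proof}

Since $\E_V(|u|)=\E_V(u)$, the lemma shows in particular that a positive minimizer exists whenever a minimizer does.

\begin{prop}\label{shape}
Every minimizer $w\ge0$ of $e_\infty(N)$ is radial, is strictly decreasing in $|x|$, and is a ground state of \eqref{limeq} for its Lagrange multiplier $\mu$.
\end{prop}

\begin{proof}
By Lemma \ref{heat}, $w$ is continuous and positive. The symmetric decreasing rearrangement $f^*$ of a function $0\le f\in L^2$ has the same $L^2$ norm as $f$, and
\[
\int|x|^p(f^*)^2\le\int|x|^pf^2,\qquad\text{while}\qquad H(f^*)\le H(f)\ \text{ if }f\in H^1 .
\]
The first inequality is \cite[Theorem 3.4]{LL} with the weight $(R-|x|^p)_+$ and $R\to\infty$. The second follows from the Riesz and P\'olya--Szeg\H{o} inequalities \cite[Theorem 3.7 and Lemma 7.17]{LL}.

Suppose that $|a|<|b|$ and $w(a)<w(b)$. Exchange the values $w(a+y)$ and $w(b+y)$ for all $y$ in a small ball about the origin, and call the result $f$. Then $f^*=w^*$ and $\int|x|^pf^2<\int|x|^pw^2$. Hence $E_\infty(w^*)<E_\infty(w)$, which is impossible. By continuity, $w$ is therefore radial and nonincreasing.

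If $w$ were constant on an annulus, \eqref{limeq} would give $|x|^p=\mu+\Phi_w(x)$ almost everywhere on it. But $\Phi_w$ is radial and nonincreasing, being a convolution of two such functions. So $w$ is strictly decreasing.

Finally, let $z\ne0$ be any solution of \eqref{limeq} with the same $\mu$. We may assume that $J_\mu(z)<\infty$. Testing the equation with $z$ gives $J_\mu(tz)=(t^2/2-t^4/4)D(z)$, which is largest at $t=1$. Choose $t$ with $tz\in\Sigma_N$. Since $w$ minimizes $J_\mu$ on $\Sigma_N$, we obtain $J_\mu(w)\le J_\mu(tz)\le J_\mu(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put
\[
v_k(x)=\eps_k^{d/2}u_k(\eps_kx),\qquad V_k(x)=\eps_k^{-p}g(\eps_kx).
\]
This rescaling preserves $\Sigma_N$ and turns $\eps_k^2E_{\lam_k}$ into $\E_{V_k}$, so $v_k$ is a positive minimizer of $e(V_k)$. By $\rm(M_1)$ and $\rm(M_2)$, there are constants $c,C>0$ such that
\begin{equation}\label{Vk}
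V_k\to|x|^p\ \text{ pointwise},\qquad V_k\le C|x|^p\ \text{ in }\R^d,\qquad V_k\ge c|x|^p\ \text{ for }|x|\le1/\eps_k .
\end{equation}
Dominated convergence gives $\E_{V_k}(\varphi)\to E_\infty(\varphi)$ whenever $\varphi\in\Sigma_N$ and $E_\infty(\varphi)<\infty$. Hence
\begin{equation}\label{upper}
\limsup_{k\to\infty}e(V_k)\le e_\infty(N).
\end{equation}
If $\liminf_{|x|\to\infty}g(x)>0$, then $\gamma=\inf_{|x|>1}g>0$. In that case \eqref{coercive} and \eqref{upper} give $\gamma\int_{|x|>1}u_k^2\le\eps_k^p\,e(V_k)\to0$, so \eqref{tight} holds, as claimed.

\smallskip
\emph{Convergence.} Pass to a subsequence along which $\int_{|x|>1}u_k^2\to0$. Fix $L>e_\infty(N)/N$, define $R$ by $cR^p=L$, and set $W_k=V_k+L\mathbf 1_{\{|x|>1/\eps_k\}}$. By \eqref{Vk}, $W_k\to|x|^p$ pointwise and $W_k\ge L-L\mathbf 1_{\{|x|<R\}}$. By \eqref{upper},
\[
\E_{W_k}(v_k)=e(V_k)+L\int_{|x|>1}u_k^2\le e_\infty(N)+o(1).
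\]
Lemma \ref{compact} now gives a subsequence such that $v_k\to w_0$ in $H^1$, where $w_0\ge0$ is a minimizer of $e_\infty(N)$. By Lemma \ref{heat} and Proposition \ref{shape}, $w_0$ is a positive ground state of \eqref{limeq}.

\smallskip
\emph{Maximal points.} By Lemma \ref{heat}, each $v_k$, and hence each $u_k$, attains its maximum. Let $y_k=x_k/\eps_k$ be any maximal point of $v_k$. By \eqref{upper}, the bound \eqref{mean} holds for all $v_k$ with one constant $K$. Since $\int G_t=1$, it follows that
\[
(G_t*v_k)(0)\le v_k(y_k)\le e^{Kt}(G_t*v_k)(y_k).
\]
For fixed $t$ we have $\|G_t*(v_k-w_0)\|_\infty\le\|G_t\|_2\|v_k-w_0\|_2\to0$. Writing $\delta(t)=\|G_t*w_0-w_0\|_\infty$, we get
\[
w_0(0)-\delta(t)\le e^{Kt}\Big(\liminf_{k\to\infty}w_0(y_k)+\delta(t)\Big).
\]
The function $w_0$ is continuous and vanishes at infinity, so $\delta(t)\to0$ as $t\to0$. Therefore $\liminf_kw_0(y_k)\ge w_0(0)$. Since $w_0$ is radial and strictly decreasing, $y_k\to0$. By the continuity of translations in $H^1$, also $v_k(\cdot+y_k)\to w_0$ in $H^1$. This is \eqref{concl}.
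\end{proof}

It remains to show that \eqref{tight} cannot be omitted.

\begin{exa}\label{example}
Take $\chi\in C_c^\infty(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$. For $j\ge1$ let $r_j=2^{-j}$, $z_j=(3j,0,\dots,0)$ and $\lam_j=r_j^{-2(2+p)}$, so that $\eps_j=r_j^2$. Define
\[
g(x)=\min\{|x|^p,1\}-\sum_{j\ge1}\Big(1-\frac1{\lam_j}\Big)\chi\Big(\frac{x-z_j}{r_j}\Big).
\]
The balls $B_{2r_j}(z_j)$ are disjoint, avoid $B_1(0)$, and have finite total volume. Hence $g$ satisfies $\rm(M_1)$ and $\rm(M_2)$. For large $j$, Theorem \ref{thm1} and Lemma \ref{heat} provide a positive minimizer $u_j$ of $e_{\lam_j}(N)$.

Fix $\varphi\in C_c^\infty(B_1(0))\cap\Sigma_N$. Since $\lam_jg=1$ on $B_{r_j}(z_j)$, the trial function $r_j^{-d/2}\varphi((x-z_j)/r_j)$ gives $e_{\lam_j}(N)\le r_j^{-2}T(\varphi)+N$. For arbitrary centers $x_j$, the functions $w_j(x)=\eps_j^{d/2}u_j(\eps_jx+x_j)$ thus satisfy, by \eqref{coercive},
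\[
\kappa T(w_j)\le\eps_j^2e_{\lam_j}(N)\le r_j^2T(\varphi)+r_j^4N\to0 .
\]
An $H^1$ limit of $\{w_j\}$ would have mass $N$ and zero gradient, which is impossible. So \eqref{concl} fails along every subsequence.
\end{exa}

\end{document}
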